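\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{thmtools}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\declaretheorem[style=plain, name=Theorem, numberwithin=section]{theorem}
\declaretheorem[style=plain, name=Lemma, sibling=theorem]{lemma}
\declaretheorem[style=plain, name=Proposition, sibling=theorem]{proposition}
\declaretheorem[style=plain, name=Corollary, sibling=theorem]{corollary}
\declaretheorem[style=definition, name=Definition, sibling=theorem]{definition}
\declaretheorem[style=remark, name=Remark, sibling=theorem]{remark}
\declaretheorem[style=remark, name=Notation, sibling=theorem]{notation}

\newcommand{\cantor}{2^{\omega}}
\newcommand{\baire}{\omega^{\omega}}
\newcommand{\strings}{\omega^{<\omega}}
\newcommand{\ock}{\omega^{\mathrm{CK}}_1}
\newcommand{\hyp}{\mathsf{HYP}}
\newcommand{\lhyp}{\leq_{\hyp}}
\newcommand{\cl}{\mathrm{cl}}
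\newcommand{\wt}{\mathrm{wt}}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\rooot}{\langle\rangle}
\newcommand{\Min}{\mathsf{MIN}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\bushy}{\mathbb{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\dom}{dom}

\title{Forcing with bad sets and the dimension of the minimal hyperdegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how large the set of reals of minimal hyperdegree is. By forcing with hyperarithmetic bushy trees and bad sets, we show that it has Hausdorff dimension~1. We also show that relative to any oracle, there are arbitrarily slow-growing diagonally noncomputable functions of minimal hyperdegree.
\end{abstract}

\maketitle

\section{Introduction}

Neither half of a random real computes the other half, and so the reals of minimal Turing degree form a null set. Null sets can still be compared by their Hausdorff dimension, and Miller~\cite{Miller} asked for the dimension of this one. The question is closely tied to diagonal noncomputability. Recall that a function~$f$ is \emph{DNC relative to~$X$} if $f(e)\ne\varphi^X_e(e)$ whenever the latter is defined. Kumabe built a DNC function of minimal degree (see~\cite{KL}), and Greenberg and Miller~\cite{GM} showed that a DNC function which grows slowly enough computes a real of effective dimension~1. This suggests making Kumabe's function both slow-growing and DNC relative to a prescribed oracle. Khan achieved the latter (see~\cite{KM}), and Liu~\cite{Liu} lowered the rate of growth that the argument needs. Very recently, the set of reals of minimal Turing degree was shown to have dimension~1~\cite{CP}.

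The same question arises for hyperarithmetic reducibility. We write $y\lhyp x$ if $y$ is $\Delta^1_1(x)$. A real~$x$ has \emph{minimal hyperdegree} if it is not~$\Delta^1_1$, and every $y\lhyp x$ is either $\Delta^1_1$ or satisfies $x\lhyp y$. Gandy and Sacks~\cite{GS} constructed such reals by forcing with perfect trees. A perfect tree can be thinned until it hardly ever splits, so their generic reals form a set of dimension~0. The results on Turing degrees do not apply either, since they say nothing about reductions that use jumps of the oracle. As far as we know, it was open whether the minimal hyperdegrees have positive dimension, and even whether Kumabe's theorem has a hyperarithmetic analogue.\footnote{We regard this as the hyperarithmetic case of Miller's question. We do not know of a place where this case is posed in print.}

We settle both questions, using a scale which is finer than dimension.

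\begin{definition}
Let $u\colon\omega\to\omega$. The \emph{$u$-weight} of a set $W\subseteq 2^{<\omega}$ is
\[
	\wt_u(W)=\sum_{\sigma\in W}2^{u(|\sigma|)-|\sigma|}.
\]
The \emph{Hausdorff measure} $\haus^u(\mathcal{X})$ of a set $\mathcal{X}\subseteq\cantor$ is the supremum, over all~$m$, of the infimum of the $u$-weights of the sets of strings of length at least~$m$ that cover~$\mathcal{X}$.
\end{definition}

For $u=0$ this is Lebesgue outer measure. For $u(n)=\lfloor(1-s)n\rfloor$ it is $s$-dimensional Hausdorff measure, up to a factor of~2.

A real~$x$ is \emph{$\Delta^1_1$-dominated} if every function $f\lhyp x$ is majorised by a $\Delta^1_1$ function. We let $\Min$ be the set of elements of~$\cantor$ that have minimal hyperdegree and are $\Delta^1_1$-dominated. Our main result is:

\begin{theorem}\label{thm:main}
The set of reals of minimal hyperdegree has Hausdorff dimension~1. Indeed, let $u\colon\omega\to\omega$. If $u$ dominates some $\Delta^1_1$ function that tends to infinity, then $\haus^u(\Min)=\infty$. Otherwise, $\haus^u(\Min)=0$.
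\end{theorem}

The same construction gives a strong form of Kumabe's theorem for the hyperdegrees.

\begin{theorem}\label{thm:DNC}
Let $h\ge2$ be a $\Delta^1_1$ function that tends to infinity. For every oracle~$X$ there is a function $f<h$ which is DNC relative to~$X$, has minimal hyperdegree, and is $\Delta^1_1$-dominated.
\end{theorem}

The assumption that $h$ tends to infinity is necessary (\cref{rmk:optimal}). The theorem also has a feature with no counterpart in the Turing degrees. Whatever~$X$ is, every real hyperarithmetic in~$f$ lies in a closed $\Delta^1_1$ null set (\cref{lem:closed_null}). In contrast, Khan and Miller point out that their construction of a DNC function computing no Kurtz random real cannot be extended to functions DNC relative to arbitrary oracles~\cite{KM}.

\smallskip

The difficulty particular to the hyperdegrees is that a real~$x$ of minimal hyperdegree must satisfy $\omega_1^x=\ock$. For perfect trees, and for the lim-sup trees studied by Kihara~\cite{Kihara}, this is ensured by fusion. To obtain DNC functions we need trees which branch widely at \emph{every} level. We will see that forcing with $\Delta^1_1$ trees of this kind always gives $\omega_1^x>\ock$.

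Greenberg and Osso~\cite{GO} met a similar obstruction, found by Turetsky, when forcing with $\Delta^1_1$ Laver trees. Their way around it is the starting point of this paper. The set of strings at which a $\Delta^1_1$ witness for a requirement can be found is~$\Pi^1_1$. If this set is big, then the witnesses can be collected into a $\Delta^1_1$ fusion. If it is small, then removing it from the tree may take us outside~$\hyp$, but it can be carried along as a set of \emph{bad strings} in the sense of Kumabe. They use this dichotomy to control Turing reducibility relative to~$\hyp$. We use it to control all hyperarithmetic reductions, and to preserve~$\ock$.\footnote{Monin~\cite{Monin} preserves $\ock$ by a related forcing, with $\Sigma^1_1$ closed sets of positive measure. Its generic reals are random, and so are not minimal.}

Two changes are needed. First, the trees in~\cite{GO} branch infinitely, which makes small sets closed under finite unions. Ours branch finitely. We recover this closure by measuring size on a scale $b,2b,4b,\dots$, every term of which our trees eventually exceed. Second, for classical dimension we need bad sets of arbitrary complexity, as in~\cite{KM}. We then cannot wait for a string to be enumerated as bad, and one would expect to need partial trees. We show that a partial fusion can always be cut down to a total $\Delta^1_1$ one.

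\medskip

In \cref{sec:forcing} we explain why $\Delta^1_1$ trees alone do not suffice, add the bad sets, and prove that $\ock$ is preserved. In \cref{sec:splitting} we prove a splitting lemma whose cost does not depend on the number of strings being split. We combine these in \cref{sec:minimal} to obtain \cref{thm:DNC}, and in \cref{sec:measure} we deduce \cref{thm:main}.

\section{Bushy trees over $\hyp$}\label{sec:forcing}

We use the following standard facts; see~\cite{Sacks}.
\begin{itemize}
	\item[(H1)] Every $\Pi^1_1$ subset of $\omega\times\omega$ is uniformised by a $\Pi^1_1$ partial function. A total $\Pi^1_1$ function is~$\Delta^1_1$.
	\item[(H2)] The order types of a $\Sigma^1_1(x)$ set of countable well-orderings are bounded below~$\omega_1^x$.
	\item[(H3)] The $\Delta^1_1$ subsets of~$\baire$ are generated from the cylinders by taking complements and unions of uniformly $\Delta^1_1$ sequences. For $\beta<\ock$, the set of well-orderings of type~$\beta$ is~$\Delta^1_1$.
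	\item[(H4)] If $\omega_1^x=\ock$ and $y\lhyp x$, then $y=F(x)$ for a total $\Delta^1_1$ map $F\colon\baire\to\baire$, which we can take to have values in~$\cantor$ if $y\in\cantor$. If $\omega_1^x>\ock$, then $x$ computes a well-ordering of~$\omega$ of type~$\ock$. In that case Kleene's~$\mathcal{O}$ is hyperarithmetic in~$x$, and $x$ does not have minimal hyperdegree.
\end{itemize}
We also fix a $\Pi^1_1$ set of \emph{indices}~$e$ for the $\Delta^1_1$ sets of strings~$D_e$, such that on the set of indices, the relation $\tau\in D_e$ is uniformly both $\Sigma^1_1$ and~$\Pi^1_1$.

\subsection{A notion of largeness}

A \emph{tree above~$\sigma$} is a set $T\subseteq\strings$ of extensions of~$\sigma$, containing~$\sigma$, which is closed under taking initial segments that extend~$\sigma$. We call~$\sigma$ the \emph{root} of~$T$, and we write $[T]$ for the set of infinite paths of~$T$. For $\tau\in T$, we let $T\upto\tau$ be the set of extensions of~$\tau$ in~$T$; it is a tree above~$\tau$.

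\begin{definition}
Let $g\colon\omega\to\omega$ be positive. A tree is \emph{$g$-bushy} if each of its nodes~$\tau$, other than the leaves, has at least $g(|\tau|)$ children in the tree. A set $C\subseteq\strings$ is \emph{$g$-big above~$\sigma$} if there is a finite $g$-bushy tree above~$\sigma$ whose leaves all lie in~$C$. Otherwise it is \emph{$g$-small} above~$\sigma$. We let $\cl_g(C)$ be the set of strings above which $C$ is $g$-big.
\end{definition}

The following properties are well known (see~\cite{KM}).

\begin{lemma}\label{lem:basic}
Let $A,C\subseteq\strings$.
\begin{enumerate}
	\item If $A$ is $g$-big above~$\sigma$, and $C$ is $g$-big above every $\tau\in A$ that extends~$\sigma$, then $C$ is $g$-big above~$\sigma$.
	\item If $A\cup C$ is $2g$-big above~$\sigma$, then one of $A$ and~$C$ is $g$-big above~$\sigma$.
	\item If $C$ consists of extensions of~$\sigma$ and is $g$-small above~$\sigma$, then so is its upward closure~$C^{\uparrow}$.
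\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), attach a witness for~$C$ to each leaf of a witness for~$A$. For~(2), induction from the leaves shows that every node of a witness lies in $\cl_g(A)\cup\cl_g(C)$. For~(3), given a witness for~$C^\uparrow$, cut each of its branches at the first element of~$C$.
\end{proof}

Note that $C\subseteq\cl_g(C)$. By~(1), if $C$ is $g$-small above~$\sigma$, then so is $\cl_g(C)$; in particular, fewer than $g(|\sigma|)$ children of~$\sigma$ lie in~$\cl_g(C)$. This allows us to remove a small set from a tree.

\begin{definition}
Suppose that $T$ is a tree above~$\sigma$, and that $C$ is $g$-small above~$\sigma$. We let $T\ominus_g C$ be the set of $\tau\in T$ such that no~$\rho$ with $\sigma\preceq\rho\preceq\tau$ lies in~$\cl_g(C)$.
\end{definition}

Thus $T\ominus_g C$ is a tree above~$\sigma$ which is disjoint from~$C$, and each of its nodes~$\tau$ has lost fewer than $g(|\tau|)$ of its children. Since witnesses for bigness are finite, $T\ominus_g C$ is $\Delta^1_1$ when $T$, $C$ and~$g$ are.

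\begin{notation}
Until the end of \cref{sec:minimal}, $b$ is a positive $\Delta^1_1$ function. We write $b_k$ for the function $2^k b$.
\end{notation}

\begin{definition}
A tree~$T$ is \emph{fat} if it is~$\Delta^1_1$, finitely branching, and has no leaves, and for every~$k$, all but finitely many $\tau\in T$ have at least $b_k(|\tau|)$ children in~$T$.
\end{definition}

If $T$ is fat, then so is each $T\upto\tau$. Also, for each~$k$, the tree $T\upto\tau$ is $b_k$-bushy for all sufficiently long $\tau\in T$. The discussion above gives:

\begin{lemma}\label{lem:prune}
Suppose that $T$ is fat and $b_{k+1}$-bushy, and that $C$ is $\Delta^1_1$ and $b_k$-small above the root of~$T$. Then $T\ominus_{b_k}C$ is fat and $b_k$-bushy.
\end{lemma}

\subsection{The insufficiency of fat trees}

Fat trees are effective versions of the conditions of the forcing $\mathbf{PT}_{f,g}$ from set theory (see~\cite{BJ}), without any requirement of fast growth. It is natural to try to force with them directly, taking the generic real~$x_G$ to be the union of the roots. This cannot produce a minimal hyperdegree. The next proposition plays the role that Turetsky's argument plays in~\cite{GO}; compare also the study of $\Pi^1_1$ diagonal functions in~\cite{KNSY}.

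\begin{proposition}\label{prop:collapse}
If $G$ is sufficiently generic for the fat trees, ordered by inclusion, then $\omega_1^{x_G}>\ock$.
\end{proposition}

\begin{proof}
Let $(\psi_e)$ be a uniformly $\Pi^1_1$ list of the $\Pi^1_1$ partial functions, and let $\psi(\langle e,m\rangle)=\psi_e(\langle e,m\rangle)$. So $\psi$ agrees infinitely often with every $\Delta^1_1$ function. By reducing its graph to~$\mathcal{O}$, we write $\psi$ as the increasing union of $\Delta^1_1$ partial functions $\psi^\beta$, for $\beta<\ock$.

The leftmost path of a fat tree is~$\Delta^1_1$, and we can extend the root along it as far as we like. Hence $x_G$ agrees with~$\psi$ infinitely often. On the other hand, given~$\beta$ and a fat tree, we can extend the root until every node has at least two children, and then delete the child given by~$\psi^\beta$ at each node. The result is fat. Hence $x_G$ agrees with each~$\psi^\beta$ only finitely often.

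The set $\{n : x_G(n)=\psi(n)\}$ is infinite and $\Pi^1_1(x_G)$, so it has an infinite $\Delta^1_1(x_G)$ subset. If $\omega_1^{x_G}=\ock$, then by~(H2) there is a single $\beta<\ock$ such that $\psi^\beta$ is defined on all of this subset. This is a contradiction.
\end{proof}

\subsection{Adding bad sets}

The proof shows what is missing: we should be able to promise to avoid all of~$\psi$ from some point on, although no $\Delta^1_1$ tree does so.

\begin{definition}
A condition in~$\bushy$ is a triple $p=(T^p,B^p,k^p)$, where:
\begin{itemize}
	\item $T^p$ is a fat tree which is $b_{k^p}$-bushy;
	\item $B^p\subseteq\strings$ is upward closed, and is $b_{k^p}$-small above the root of~$T^p$.
\end{itemize}
We let $q\le p$ if $T^q\subseteq T^p$ and $B^q\supseteq B^p$.
\end{definition}

We place no restriction on the complexity of the \emph{bad set}~$B^p$. A node $\tau\in T^p$ is \emph{good} for~$p$ if $B^p$ is $b_{k^p}$-small above~$\tau$. In that case $\tau\notin B^p$, and
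\[
	p\upto\tau=(T^p\upto\tau,B^p,k^p)
\]
is a condition extending~$p$. A subset of~$T^p$ that contains no good node is contained in $\cl_{b_{k^p}}(B^p)$, and so is $b_{k^p}$-small above the root.

\begin{lemma}\label{lem:room}
For every $p\in\bushy$ and every~$j$, there are arbitrarily long good nodes~$\tau$ such that $T^p\upto\tau$ is $b_j$-bushy.
\end{lemma}

\begin{proof}
Each level of~$T^p$ is $b_{k^p}$-big above the root, and so contains a good node. Now use the fact that $T^p$ is fat.
\end{proof}

In particular, for any constant~$c$, we may always extend~$p$ so that $T^p$ is $b_{k^p+c}$-bushy.

For a filter $G\subset\bushy$, let $x_G$ be the union of the roots of the trees~$T^p$ for $p\in G$. As usual, ``sufficiently generic'' means meeting countably many specified dense sets; every condition belongs to such a filter.

\begin{lemma}\label{lem:generic}
Let $G\subset\bushy$ be sufficiently generic. For every $p\in G$, we have $x_G\in[T^p]$, and no initial segment of~$x_G$ is in~$B^p$. Further, $x_G$ is not~$\Delta^1_1$.
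\end{lemma}

\begin{proof}
By \cref{lem:room}, $x_G$ is infinite. Every initial segment of~$x_G$ is extended by the root of some $q\le p$ in~$G$. This root lies in $T^p\setminus B^p$, and $B^p$ is upward closed. This gives the first statement. If $T^p$ is $b_{k^p+1}$-bushy, then its root has at least two good children. So it is dense to make the root disagree with any given $\Delta^1_1$ function.
\end{proof}

\subsection{Fusion}

Call a family~$\DD$ of fat trees \emph{hereditary} if it is closed under taking fat subtrees. It is \emph{dense below~$p$} if every $q\le p$ has an extension~$r$ with $T^r\in\DD$. A sequence $(\DD_n)$ of such families is \emph{uniformly~$\Pi^1_1$} if the set of pairs $(n,e)$ such that $e$ is an index and $D_e\in\DD_n$ is~$\Pi^1_1$. For example, if $Q(n,x)$ is a $\Pi^1_1$ relation, then the families
\[
	\DD_n=\{S : Q(n,x)\text{ for all }x\in[S]\}
\]
are hereditary and uniformly~$\Pi^1_1$.

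\begin{lemma}[Fusion]\label{lem:fusion}
Let $(\DD_n)$ be a uniformly $\Pi^1_1$ sequence of hereditary families, each dense below~$p$. There are $q\le p$ and a $\Delta^1_1$ function~$\ell$ such that $T^q\upto\tau\in\DD_n$ whenever $\tau\in T^q$ and $|\tau|\ge\ell(n)$.
\end{lemma}

\begin{proof}
Write $p=(T,B,k)$, and let $\sigma$ be the root of~$T$. We may assume that $T$ is $b_{k+2}$-bushy.

A \emph{state} is a triple $s=(n,\tau,e)$, where $e$ is an index of a fat, $b_{k+n+2}$-bushy subtree of~$T$ with root~$\tau$. We call $n$ the \emph{depth} of~$s$, and $\tau$ its \emph{root}. Fix an initial state $s_0=(0,\sigma,e_0)$ with $D_{e_0}=T$. A \emph{move} for $s=(n,\tau,e)$ consists of:
\begin{itemize}
	\item a finite $b_{k+n+1}$-bushy tree $U\subseteq D_e$ above~$\tau$, other than $\{\tau\}$; and
	\item for each leaf~$\rho$ of~$U$, a state $(n+1,\rho,e_\rho)$ such that $D_{e_\rho}\subseteq D_e$ and $D_{e_\rho}\in\DD_n$.
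\end{itemize}
We call these new states the \emph{successors} given by the move. States and moves are coded by numbers, and being a move for a state is a $\Pi^1_1$ relation. Note that neither notion mentions~$B$.

\smallskip

We claim that if $\tau$ is good for~$p$, then every state $s=(n,\tau,e)$ has a move. Let $W$ be the set of proper extensions~$\rho$ of~$\tau$ for which an index~$e_\rho$ as above exists. Since $W\subseteq D_e$, it suffices to show that $W$ is $b_{k+n+1}$-big above~$\tau$. Suppose that it is not. By \cref{lem:basic}, $B\cup W^\uparrow$ is $b_{k+n+2}$-small above~$\tau$, and so
\[
	(D_e,\ B\cup W^\uparrow,\ k+n+2)
\]
is a condition extending~$p$. It has an extension~$r$ with $T^r\in\DD_n$. By \cref{lem:room}, there is some~$\rho$, longer than~$\tau$ and good for~$r$, such that $T^r\upto\rho$ is $b_{k+n+3}$-bushy. An index of $T^r\upto\rho$ shows that $\rho\in W$. But $W\subseteq B^r$ and $\rho\notin B^r$. This contradiction proves the claim.

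\smallskip

By~(H1), let $\mu$ be a $\Pi^1_1$ partial function which chooses a move for every state that has one. For a partial function $\Gamma\subseteq\mu$, the \emph{$\Gamma$-run} is the least set of states that contains~$s_0$, and contains the successors given by $\Gamma(s)$ whenever it contains $s\in\dom\Gamma$. A run has finitely many states of each depth, and distinct states of the same depth have incomparable roots. Let $L_n(\Gamma)$ be the set of roots of those states of the $\Gamma$-run that have depth at most~$n$ and are not in $\dom\Gamma$. We observe:
\begin{equation}\label{eq:monotone}
	\text{if }\Gamma\subseteq\Gamma'\subseteq\mu,\text{ then }L_n(\Gamma')\subseteq L_n(\Gamma)^\uparrow.
\end{equation}
Indeed, given a state of the $\Gamma'$-run which is not in $\dom\Gamma'$, consider the chain of states leading to it from~$s_0$, and take the first one which is not in $\dom\Gamma$.

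By the claim, $L_n(\mu)$ contains no good node, so it is $b_k$-small above~$\sigma$. Also, $L_n(\mu)=L_n(\Gamma)$ for some finite $\Gamma\subseteq\mu$. The relation ``$\Gamma$ is a finite subset of~$\mu$, and $L_n(\Gamma)$ is $b_k$-small above~$\sigma$'' is~$\Pi^1_1$. So by~(H1), there is a $\Delta^1_1$ sequence $(\Gamma_n)$ of finite subsets of~$\mu$ such that each $L_n(\Gamma_n)$ is $b_k$-small above~$\sigma$. Let
\[
	\Gamma=\bigcup_n\Gamma_n\qquad\text{and}\qquad L=\bigcup_n L_n(\Gamma).
\]
Both are~$\Delta^1_1$. By~\eqref{eq:monotone} and \cref{lem:basic}(3), each $L_n(\Gamma)$ is $b_k$-small above~$\sigma$. These sets increase with~$n$, and witnesses for bigness are finite. Hence $L$ is $b_k$-small above~$\sigma$. In particular $s_0\in\dom\Gamma$.

\smallskip

Let $R$ be the union of the finite trees of the moves $\Gamma(s)$, for $s\in\dom\Gamma$ in the $\Gamma$-run. It is a $\Delta^1_1$ subtree of~$T$ with root~$\sigma$. Every $\tau\in R\setminus L$ is a non-leaf of one of these finite trees. If that tree comes from a state of depth~$n$, then $\tau$ has at least $b_{k+n+1}(|\tau|)$ children in~$R$. Let $S=R\ominus_{b_k}L$. If such a node~$\tau$ is in~$S$, then it has at least $b_{k+n}(|\tau|)$ children in~$S$. Each depth accounts for only finitely many nodes, so $S$ is fat and $b_k$-bushy. Thus $q=(S,B,k)$ is a condition extending~$p$.

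Let $\ell(n)$ be the least number greater than the lengths of all nodes in the moves used at depths at most~$n$. This function is~$\Delta^1_1$. If $\tau\in S$ and $|\tau|\ge\ell(n)$, then $\tau$ extends the root of a unique state $(n+1,\rho,e)$ of the $\Gamma$-run. Every extension of~$\tau$ in~$R$ comes from a move of this state or of one of its descendants. So $S\upto\tau\subseteq D_e\in\DD_n$, and since $\DD_n$ is hereditary, $S\upto\tau\in\DD_n$.
\end{proof}

\begin{remark}
The claim is the only place where we enlarge a bad set. The set~$W$ that we add is~$\Pi^1_1$, and this step is the dichotomy of~\cite{GO}. In that paper, the search for a move runs in parallel with an enumeration of the bad set, and one of the two must succeed. The passage from $\mu$ to~$\Gamma$ replaces this parallel search, and it uses finite branching.
\end{remark}

\subsection{Borel maps and the preservation of $\ock$}

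A fat tree~$S$ \emph{decides} a set $A\subseteq\baire$ if $[S]\subseteq A$ or $[S]\cap A=\emptyset$. A condition decides~$A$ if its tree does. If $(A_n)$ is uniformly~$\Delta^1_1$, then the families of fat trees deciding~$A_n$ are hereditary and uniformly~$\Pi^1_1$.

\begin{lemma}\label{lem:decide}
For every $\Delta^1_1$ set $A\subseteq\baire$, the conditions deciding~$A$ are dense in~$\bushy$.
\end{lemma}

\begin{proof}
We use induction along~(H3). Cylinders are decided by extending the root, and a condition decides a set if and only if it decides its complement. So suppose that $A=\bigcup_nA_n$, where $(A_n)$ is uniformly~$\Delta^1_1$, and that the lemma holds for each~$A_n$.

By \cref{lem:fusion,lem:room}, any condition has an extension $q=(S,B,k)$ such that $S$ is $b_{k+1}$-bushy, and such that for some $\Delta^1_1$ function~$\ell$, the tree $S\upto\tau$ decides~$A_n$ whenever $|\tau|\ge\ell(n)$. Let $C$ be the set of $\tau\in S$ such that for some~$n$ with $\ell(n)\le|\tau|$, the leftmost path of $S\upto\tau$ is in~$A_n$. Then $C$ is~$\Delta^1_1$, and a path of~$S$ lies in~$A$ if and only if it has an initial segment in~$C$.

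If $C$ contains a good node~$\tau$, then $q\upto\tau$ decides~$A$. Otherwise $C$ is $b_k$-small above the root. By \cref{lem:prune}, $(S\ominus_{b_k}C,B,k)$ is then an extension of~$q$, and no path of its tree lies in~$A$.
\end{proof}

\begin{corollary}\label{cor:continuous}
Let $F\colon\baire\to\baire$ be~$\Delta^1_1$. The conditions~$q$ such that $F$ is continuous on~$[T^q]$ are dense in~$\bushy$.
\end{corollary}

\begin{proof}
Apply \cref{lem:decide,lem:fusion} to the sets $\{x : F(x)(n)=v\}$, for $n,v\in\omega$. Each of them becomes relatively clopen in~$[T^q]$.
\end{proof}

\begin{proposition}\label{prop:preserve}
If $G\subset\bushy$ is sufficiently generic, then $\omega_1^{x_G}=\ock$, and $x_G$ is $\Delta^1_1$-dominated.
\end{proposition}

\begin{proof}
Fix a Turing functional~$\Phi$. We ensure that $\Phi(x_G)$ is not a well-ordering of~$\omega$ of type~$\ock$; by~(H4), this gives the first statement. Let $Q(n,x)$ say that $\Phi(x)$ is a linear ordering of~$\omega$ in which the predecessors of~$n$ are well-ordered. Let $\DD_n$ be the family of fat trees all of whose paths~$x$ satisfy $Q(n,x)$.

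If every $\DD_n$ is dense below~$p$, then \cref{lem:fusion} gives $q\le p$ such that $\Phi(x)$ is a well-ordering for all $x\in[T^q]$. Otherwise, there are~$n$ and $q\le p$ such that no extension of~$q$ has its tree in~$\DD_n$. So we may assume that $G$ contains a condition~$q$ of one of these two kinds.

In the first case, $\{\Phi(x) : x\in[T^q]\}$ is a $\Sigma^1_1$ set of well-orderings. By~(H2), the order type of $\Phi(x_G)$ is less than~$\ock$.

In the second case, for $\beta<\ock$, let $A_\beta$ be the set of~$x$ such that $\Phi(x)$ is a linear ordering of~$\omega$ in which the predecessors of~$n$ have type~$\beta$. This set is~$\Delta^1_1$. By \cref{lem:decide}, some $r\le q$ in~$G$ decides it. Since $T^r\notin\DD_n$, we must have $[T^r]\cap A_\beta=\emptyset$. So $x_G\notin A_\beta$ for all $\beta<\ock$, and $\Phi(x_G)$ does not have type~$\ock$.

Now let $f\lhyp x_G$. By~(H4), $f=F(x_G)$ for a total $\Delta^1_1$ map~$F$. By \cref{cor:continuous}, $F$ is continuous on $[T^q]$ for some $q\in G$. As $[T^q]$ is compact, $n\mapsto\max\{F(x)(n) : x\in[T^q]\}$ is a well-defined function that majorises~$f$. It is~$\Delta^1_1$, because the maximum can be taken over the leftmost paths of the trees $T^q\upto\tau$, which are dense in~$[T^q]$.
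\end{proof}

\section{Interlude: splitting above many strings}\label{sec:splitting}

To obtain minimality we will need to make a continuous map injective on a fat tree. The splitting lemmas of~\cite{KM} and~\cite{Liu} thin the tree by a factor that grows with the number of strings being split, which is why they need fast growth. We will pay a factor of~2 regardless of the number of strings. A similar obstacle arises in the Turing problem solved in~\cite{CP}, and we make no claim of priority for the combinatorics in this section.

The first lemma is a discrete form of consensus halving, and its proof is the usual one (see~\cite{SS}). It uses the Borsuk--Ulam theorem: every continuous map from the sphere $\mathbb{S}^N$ to~$\mathbb{R}^N$ takes the same value at some pair of antipodal points.

\begin{lemma}\label{lem:halving}
Let $\FF_1,\dots,\FF_N$ be upward closed families of subsets of a finite set~$\Omega$. Suppose that whenever $V_0,V_1\subseteq\Omega$ are disjoint and $|\Omega\setminus(V_0\cup V_1)|\le N$, each $\FF_i$ contains $V_0$ or~$V_1$. Then there is some $V\subseteq\Omega$ such that every $\FF_i$ contains both $V$ and $\Omega\setminus V$.
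\end{lemma}

\begin{proof}
Identify $\Omega$ with a subset of the open interval $(0,1)$. For $a=(a_0,\dots,a_N)\in\mathbb{S}^N$, let $t_j=\sum_{i<j}a_i^2$. Let $V(a)$ be the set of points of~$\Omega$ that lie in an open interval $(t_j,t_{j+1})$ with $a_j>0$. The sets $V(a)$ and $V(-a)$ are disjoint, and the only points of~$\Omega$ that they can miss are $t_1,\dots,t_N$.

Let $O_i=\{a : V(a)\in\FF_i\}$. By assumption, for every~$a$, one of $a$ and~$-a$ is in~$O_i$. If $a'$ is close enough to~$a$ then $V(a')\supseteq V(a)$, so $O_i$ is open. Choose a continuous function $d_i\colon\mathbb{S}^N\to[0,1]$ which is positive exactly on~$O_i$. There is some~$a$ such that $d_i(a)=d_i(-a)$ for all~$i$. For each~$i$, one of these two values is positive, so both are. Thus $V(a)$ and $V(-a)$ belong to every~$\FF_i$, and we take $V=V(a)$.
\end{proof}

Let $S$ be a finitely branching tree with no leaves. A \emph{name} on~$S$ is a map $\hat F\colon S\to2^{<\omega}$ which is monotone with respect to extension, and such that for each~$\ell$, we have $|\hat F(\rho)|\ge\ell$ for all but finitely many~$\rho$. For $Y\in\cantor$ and $V\subseteq2^\ell$, we let
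\begin{align*}
	E_Y&=\{\rho\in S : \hat F(\rho)\text{ is not an initial segment of }Y\},\\
	P(V)&=\{\rho\in S : \hat F(\rho)\text{ extends a string in }V\}.
\end{align*}
Both sets are upward closed in~$S$.

\begin{lemma}\label{lem:splitting}
Let $\hat F$ be a name on~$S$, and let $\tau_1,\dots,\tau_N\in S$. Suppose that each $S\upto\tau_i$ is $2g$-bushy, and that for every $Y\in\cantor$, the set $E_Y$ is $2g$-big above every node of each $S\upto\tau_i$. Then there are~$\ell$ and $V\subseteq2^\ell$ such that both $P(V)$ and $P(2^\ell\setminus V)$ are $g$-big above every~$\tau_i$.
\end{lemma}

\begin{proof}
Let $\bar Y=(Y_1,\dots,Y_N)\in(\cantor)^N$. By repeated use of \cref{lem:basic}(1), the set $E_{Y_1}\cap\dots\cap E_{Y_N}$ is $2g$-big above each~$\tau_i$. A witness for this is finite, and so is also a witness for all tuples close enough to~$\bar Y$. By compactness, finitely many witnesses suffice for all~$\bar Y$ and all~$i$. Choose~$\ell$ greater than $|\hat F(\rho)|$ for all leaves~$\rho$ of these witnesses.

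Let $D\subseteq2^\ell$ have size at most~$N$. Choose $\bar Y$ so that every string in~$D$ is an initial segment of some~$Y_t$, and take one of our witnesses for~$\bar Y$ above~$\tau_i$. For each of its leaves~$\rho$, no string in~$D$ extends $\hat F(\rho)$. Add to the witness all extensions in~$S$ of its leaves, up to a level at which all values of~$\hat F$ have length at least~$\ell$. The resulting tree shows that $P(2^\ell\setminus D)$ is $2g$-big above~$\tau_i$.

Let $\FF_i$ be the family of $V\subseteq2^\ell$ such that $P(V)$ is $g$-big above~$\tau_i$. We have $P(V_0\cup V_1)=P(V_0)\cup P(V_1)$. So by \cref{lem:basic}(2), these families satisfy the assumption of \cref{lem:halving}, which gives the required set~$V$.
\end{proof}

\section{Minimal hyperdegrees}\label{sec:minimal}

We now return to the notion of forcing~$\bushy$.

\begin{proposition}\label{prop:canonical}
Let $F\colon\baire\to\cantor$ be~$\Delta^1_1$. Every condition has an extension~$q$ such that either:
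\begin{itemize}
	\item $F$ is constant on~$[T^q]$, with a $\Delta^1_1$ value; or
	\item $x\lhyp F(x)$ for all $x\in[T^q]$.
\end{itemize}
\end{proposition}

\begin{proof}
By \cref{cor:continuous,lem:room}, we may start with a condition $p=(S,B,k)$ such that $F$ is continuous on~$[S]$ and $S$ is $b_{k+3}$-bushy. For $\tau\in S$, let $\hat F(\tau)$ be the longest string of length at most~$|\tau|$ which is an initial segment of $F(x)$ for all $x\in[S\upto\tau]$. By compactness, $\hat F$ is a name on~$S$. It is~$\Delta^1_1$, since by continuity it suffices to consider the leftmost paths above nodes of $S\upto\tau$.

Let $m(\tau)$ be the greatest~$j$ such that $S\upto\tau$ is $b_j$-bushy. The function~$m$ is~$\Delta^1_1$, is at least $k+3$, does not decrease along~$S$, and tends to infinity with~$|\tau|$. For $\tau\in S$, let
\[
	\mathcal{Y}_\tau=\{Y\in\cantor : E_Y\text{ is $b_{m(\tau)-1}$-small above }\tau\}.
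\]
These classes are uniformly $\Pi^0_1$ relative to a $\Delta^1_1$ oracle. Hence $Z=\{\tau\in S : \mathcal{Y}_\tau\ne\emptyset\}$ is~$\Delta^1_1$, and every nonempty $\mathcal{Y}_\tau$ has a $\Delta^1_1$ element.

\smallskip

Suppose first that $Z$ contains a good node~$\tau$. Let $Y\in\mathcal{Y}_\tau$ be~$\Delta^1_1$, and let $j=m(\tau)-1$. By \cref{lem:prune},
\[
	q=\bigl((S\upto\tau)\ominus_{b_j}E_Y,\ B,\ j\bigr)
\]
is a condition extending~$p$. We have $F(x)=Y$ for all $x\in[T^q]$.

\smallskip

Now suppose that $Z$ contains no good node. Then it is $b_k$-small above the root of~$S$, and we let $S'=S\ominus_{b_k}Z$. Let $\tau\in S'$. Each node of~$S'$ has lost fewer than $b_k$ children, so $S'\upto\tau$ is $b_{m(\tau)-1}$-bushy. Since $\tau\notin Z$, for every~$Y$ there is a finite $b_{m(\tau)-1}$-bushy tree above~$\tau$ with leaves in~$E_Y$. Its intersection with~$S'$ is $b_{m(\tau)-2}$-bushy, and has no new leaves. So $E_Y\cap S'$ is $b_{m(\tau)-2}$-big above~$\tau$. It follows that \cref{lem:splitting} applies to~$S'$ and to any nodes $\tau_1,\dots,\tau_N\in S'$, with $g=b_j$ for $j=\min_i m(\tau_i)-3$. Note that $j\ge k$.

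We build finite subtrees $R_0\subset R_1\subset\cdots$ of~$S'$, such that the leaves of~$R_s$ have length greater than~$s$. Fix a computable list $(n_s,v_s)$ of all pairs of natural numbers, with $n_s\le s$. Let $R_0$ consist of the root of~$S'$ and its children in~$S'$. Given~$R_s$, apply \cref{lem:splitting} to its leaves, with the value $j=j_s$ just described, to obtain $\ell_s$ and $V_s\subseteq2^{\ell_s}$. Above each leaf~$\tau$ of~$R_s$ we attach a finite $b_{j_s}$-bushy subtree of~$S'$, whose leaves are:
\begin{itemize}
	\item in $P(V_s)$, if $\tau(n_s)=v_s$;
	\item in $P(2^{\ell_s}\setminus V_s)$, otherwise.
\end{itemize}
We then add all children in~$S'$ of the new leaves, and let $R_{s+1}$ be the result.

All of these finite objects can be found by searching with a fixed $\Delta^1_1$ oracle. Since $j_s\ge k$ and $j_s\to\infty$, the tree $R=\bigcup_sR_s$ is fat and $b_k$-bushy. So $q=(R,B,k)$ is a condition extending~$p$. For every $x\in[R]$ and every~$s$,
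\[
	x(n_s)=v_s\quad\Longleftrightarrow\quad F(x)\upto\ell_s\in V_s.
\]
Hence $x$ is computable from $F(x)$ together with a $\Delta^1_1$ oracle.
\end{proof}

Putting these results together, we see that no small set can exclude all minimal hyperdegrees.

\begin{theorem}\label{thm:basis}
Let $T$ be a fat, $b$-bushy tree above~$\rooot$, and let $B$ be any set which is $b$-small above~$\rooot$. Then there is some $x\in[T]$, with no initial segment in~$B$, which has minimal hyperdegree and is $\Delta^1_1$-dominated.
\end{theorem}

\begin{proof}
By \cref{lem:basic}(3), $(T,B^\uparrow,0)$ is a condition. Let $G$ be a sufficiently generic filter containing it, and let $x=x_G$. By \cref{lem:generic}, $x$ is a path of~$T$ that avoids~$B$ and is not~$\Delta^1_1$. By \cref{prop:preserve}, $x$ is $\Delta^1_1$-dominated and $\omega_1^x=\ock$. So if $y\in\cantor$ and $y\lhyp x$, then $y=F(x)$ for one of the countably many $\Delta^1_1$ maps $F\colon\baire\to\cantor$. By \cref{prop:canonical}, either $y$ is~$\Delta^1_1$, or $x\lhyp y$.
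\end{proof}

\begin{corollary}\label{cor:avoid}
Let $h\ge2$ be a $\Delta^1_1$ function that tends to infinity, and let $\psi\colon\strings\to\omega$ be arbitrary. There is a $\Delta^1_1$-dominated function $x<h$ of minimal hyperdegree such that $x(n)\ne\psi(x\upto n)$ for all~$n$.
\end{corollary}

\begin{proof}
Let $b$ be the constant function~2. The tree of all strings bounded by~$h$ is fat and $b$-bushy. Let $B$ be the set of strings~$\tau$ such that $\tau(n)=\psi(\tau\upto n)$ for some $n<|\tau|$. In any finite 2-bushy tree above~$\rooot$, we can go from the root to a leaf without ever taking the child given by~$\psi$. So $B$ is $b$-small above~$\rooot$, and \cref{thm:basis} applies.
\end{proof}

\Cref{thm:DNC} follows, by letting $\psi(\tau)=\varphi^X_{|\tau|}(|\tau|)$ whenever this is defined.

\begin{remark}\label{rmk:optimal}
Suppose that $h$ is $\Delta^1_1$ and does not tend to infinity, so for some~$H$ the set $\{n : h(n)\le H\}$ is infinite. Use the elements~$n$ of this set to list, in a $\Delta^1_1$ way, all maps $\theta_n\colon2^{m_n}\to H$, for all lengths~$m_n$. Suppose that $f<h$ satisfies $f(n)\ne\theta_n(\mathcal{O}\upto m_n)$ for all such~$n$. The class of $Y\in\cantor$ with $f(n)\ne\theta_n(Y\upto m_n)$ for all such~$n$ has fewer than~$H$ elements, since any $H$ distinct strings of the same length are mapped onto~$H$ by some~$\theta_n$. This class is $\Delta^1_1(f)$ and contains~$\mathcal{O}$, so $\mathcal{O}\lhyp f$. Choosing the oracle~$X$ so that its diagonal function takes the values $\theta_n(\mathcal{O}\upto m_n)$ on an infinite $\Delta^1_1$ set of arguments at which $h\le H$ would therefore refute the conclusion of \cref{thm:DNC}. For a fixed enumeration of the functionals, one can do this when $h$ is bounded, using indices of functionals that read their output from the oracle. For an arbitrary such~$h$, the argument refutes the conclusion of \cref{cor:avoid}, and it is in this sense that the assumption on~$h$ is necessary.
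\end{remark}

\section{Hausdorff measure}\label{sec:measure}

\subsection{From slow growth to large measure}

To pass from \cref{cor:avoid} to Cantor space, we follow the idea of Greenberg and Miller~\cite{GM}: the ability to avoid one value at a time can be used to limit the gains of a martingale. In the following finite lemma, the point is that the density $1/H$ does not depend on the length~$L$.

\begin{lemma}\label{lem:block}
Let $H\ge2$ and $L\ge1$, and let $\mathcal{V}$ be the family of sets $V\subseteq2^L$ of size at most $2^L/H$. There are $d\ge1$, a map $\gamma\colon H^d\to2^L$, and strings $\pi_V\in H^d$ for $V\in\mathcal{V}$, such that $\gamma(\rho)\notin V$ whenever $\rho(i)\ne\pi_V(i)$ for all $i<d$.
\end{lemma}

\begin{proof}
Use one coordinate~$i$ for each sequence $(V_0,\dots,V_{H-1})$ of distinct elements of~$\mathcal{V}$, and one further coordinate to ensure that $d\ge1$. At the coordinate of such a sequence, let $\pi_{V_c}(i)=c$ for each $c<H$. Let all other values of the strings~$\pi_V$ be~0.

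Say that $\rho\in H^d$ \emph{passes}~$V$ if it differs from~$\pi_V$ at every coordinate. No string passes $H$ distinct sets, as we see by looking at a coordinate that lists them. So the union of the sets that $\rho$ passes has size less than~$2^L$, and we choose $\gamma(\rho)$ outside this union.
\end{proof}

\begin{proposition}\label{prop:weight}
Let $v$ be a $\Delta^1_1$ function that tends to infinity. If $W\subseteq2^{<\omega}$ and $\wt_v(W)<1/2$, then some $z\in\Min$ has no initial segment in~$W$.
\end{proposition}

\begin{proof}
Decreasing~$v$ decreases weights, so we may assume that $v(n)\le n/2$. We can then add to~$W$ an initial segment of each $\Delta^1_1$ real, keeping its weight below~$1/2$.

Choose a $\Delta^1_1$ sequence $0=N_0<N_1<\cdots$ such that $2^{v(n)}\ge(j+2)!$ whenever $j\ge1$ and $n\ge N_j$. Let $H_j=j+2$ and $L_j=N_{j+1}-N_j$. Let $d_j$, $\gamma_j$ and $\pi^j_V$ be given by \cref{lem:block} for $H_j$ and~$L_j$; they can be found effectively from these numbers. Let $h$ take the value~$H_0$ on the first $d_0$ arguments, the value~$H_1$ on the next $d_1$ arguments, and so on. Every $x<h$ splits into blocks $\rho_j\in H_j^{d_j}$, and we let
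\[
	z(x)=\gamma_0(\rho_0)\,\gamma_1(\rho_1)\,\gamma_2(\rho_2)\cdots.
\]
The function~$h$ is $\Delta^1_1$ and tends to infinity, and $z(x)\lhyp x$.

Writing $\lambda$ for Lebesgue measure, define for $\nu\in2^{<\omega}$
\[
	M(\nu)=2^{|\nu|}\sum_{\sigma\in W}2^{v(|\sigma|)}\lambda([\sigma]\cap[\nu]).
\]
This is a martingale with $M(\rooot)=\wt_v(W)<1/2$. If $\nu$ extends $\sigma\in W$, then $M(\nu)\ge2^{v(|\sigma|)}$. For $\nu$ of length~$N_j$, let
\[
	V_\nu=\{\eta\in2^{L_j} : M(\nu\eta)>H_jM(\nu)\}.
\]
By Markov's inequality, $|V_\nu|\le2^{L_j}/H_j$.

The string $\nu=z(x)\upto N_j$ is determined by the blocks of~$x$ before~$\rho_j$. So by \cref{cor:avoid}, there is a $\Delta^1_1$-dominated $x<h$ of minimal hyperdegree such that for all~$j$, the block~$\rho_j$ differs at every coordinate from $\pi^j_{V_\nu}$, for this~$\nu$. Let $z=z(x)$. Then $\gamma_j(\rho_j)\notin V_\nu$, and by induction,
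\[
	M(z\upto N_{j+1})\le H_0\cdots H_j\cdot M(\rooot)<\tfrac12(j+2)!.
\]
Suppose that $\sigma\in W$ is an initial segment of~$z$, and let $N_j\le|\sigma|<N_{j+1}$. Then $2^{v(|\sigma|)}<\frac12(j+2)!$. For $j\ge1$ this contradicts the choice of~$N_j$, and for $j=0$ it contradicts $v\ge0$.

So $z$ has no initial segment in~$W$. In particular it is not~$\Delta^1_1$. It therefore has the same hyperdegree as~$x$, and $z\in\Min$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:closed_null}
Every $z\in\Min$ lies in a closed $\Delta^1_1$ null set.
\end{lemma}

\begin{proof}
Write $z=z_0\oplus z_1$. If $z_0$ is~$\Delta^1_1$, then $\{z_0\oplus y : y\in\cantor\}$ is as required. Otherwise $z_1\lhyp z_0$. By~(H4), $\omega_1^{z_0}=\ock$, and $z_1=F(z_0)$ for a $\Delta^1_1$ map~$F$. So $z$ lies in $\{y\oplus F(y) : y\in\cantor\}$, which is $\Delta^1_1$ and, by Fubini's theorem, null.

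Every $\Delta^1_1$ null set is covered by each term of a $\Delta^1_1$ sequence $(W_n)$ of sets of strings, where $W_n$ generates an open set of measure at most~$2^{-n}$ (see \cite[Ch.~9]{Nies}). The least length of an initial segment of~$z$ in~$W_n$ is a $\Delta^1_1(z)$ function of~$n$, and so is majorised by a $\Delta^1_1$ function~$g$. The set of reals which, for every~$n$, have an initial segment in $W_n\cap2^{\le g(n)}$ is closed, null and~$\Delta^1_1$, and it contains~$z$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Suppose that $u$ dominates a $\Delta^1_1$ function~$v$ that tends to infinity. Let $v'=\lfloor v/2\rfloor$. By \cref{prop:weight}, every set of strings that covers~$\Min$ has $v'$-weight at least~$1/2$. Since $u-v'$ tends to infinity, $\haus^u(\Min)=\infty$. Taking $u(n)=\lfloor(1-s)n\rfloor$ for $s<1$, we see that $\Min$ has Hausdorff dimension~1.

Suppose that $u$ dominates no such function. Let $\mathcal{P}$ be a nonempty closed $\Delta^1_1$ null set. Let $C_n$ be the set of strings of length~$n$ with an extension in~$\mathcal{P}$, and let $\lambda_n=|C_n|2^{-n}$. We may assume that $(C_n)$ is~$\Delta^1_1$, as it is for the sets constructed in \cref{lem:closed_null}. Then $v(n)=\lfloor-\frac12\log_2\lambda_n\rfloor$ is a $\Delta^1_1$ function that tends to infinity. So for infinitely many~$n$ we have $u(n)<v(n)$, and hence $\wt_u(C_n)\le\sqrt{\lambda_n}$. Thus $\haus^u(\mathcal{P})=0$. By \cref{lem:closed_null}, $\Min$ is covered by countably many such sets, so $\haus^u(\Min)=0$.
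\end{proof}

The second half of the argument uses $\Delta^1_1$-domination. For the set of \emph{all} reals of minimal hyperdegree, we have not determined $\haus^u$ when $u$ dominates no $\Delta^1_1$ function tending to infinity.

\subsection{Consequences}

Let $K^X$ denote prefix-free complexity relative to~$X$.

\begin{corollary}\label{cor:complexity}
For every oracle~$X$ and every $\Delta^1_1$ function~$v$ that tends to infinity, there is a real~$z$ of minimal hyperdegree with $K^X(z\upto n)\ge n-v(n)-2$ for all~$n$.
\end{corollary}

\begin{proof}
By Kraft's inequality, the set of~$\sigma$ with $K^X(\sigma)<|\sigma|-v(|\sigma|)-2$ has $v$-weight at most~$1/4$. Apply \cref{prop:weight}.
\end{proof}

The next corollary, and its derivation, are the hyperarithmetic counterparts of \cite[Cor.~1.2]{CP}. We use the point-to-set principle~\cite{LL}: the Hausdorff dimension of a set~$\mathcal{X}$ is the minimum, over all oracles~$X$, of $\sup_{w\in\mathcal{X}}\liminf_nK^X(w\upto n)/n$.

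\begin{corollary}
The union of any maximal antichain of nonzero hyperdegrees has Hausdorff dimension~1.
\end{corollary}

\begin{proof}
Given~$X$, let $z$ be as in \cref{cor:complexity}, with $v(n)=\lfloor\sqrt n\rfloor$. The hyperdegree of~$z$ is comparable with that of some $y\in\cantor$ in the antichain. By minimality, $z\lhyp y$. Obtain~$w$ from~$z$ by writing $y(i)$ at position~$i^2$, for all~$i$. Then $w$ has the same hyperdegree as~$y$, and $K^X(w\upto n)\ge n-O(\sqrt n)$.
\end{proof}

Finally, we obtain a separation in the version of Cicho\'n's diagram for hyperarithmetic reducibility (see~\cite{Kihara}). The class of oracles corresponding to $\mathsf{non}(\mathcal{M})$ is not contained in the union of those corresponding to $\mathfrak{d}$ and $\mathsf{cov}(\mathcal{N})$, and a minimal hyperdegree witnesses this.

\begin{corollary}
There is a $\Delta^1_1$-dominated function~$x$ of minimal hyperdegree which is eventually different from every $\Delta^1_1$ function, and such that no $y\lhyp x$ is $\Delta^1_1$-random.
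\end{corollary}

\begin{proof}
Let $(f_i)$ list the $\Delta^1_1$ functions. Apply \cref{thm:basis} with $b(n)=n+1$, the tree of strings bounded by $n\mapsto(n+1)^2$, and the set of strings~$\tau$ such that $\tau(n)=f_i(n)$ for some $i<n<|\tau|$. This set is $b$-small above~$\rooot$, since it forbids at most~$n$ values at position~$n$. Every $y\in\cantor$ with $y\lhyp x$ is either $\Delta^1_1$ or in~$\Min$. By \cref{lem:closed_null}, it lies in a $\Delta^1_1$ null set.
\end{proof}

\end{document}
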